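# Proof-irrelevant witnesses in exact completions: the toposes with a generic proof, and a counterexample to the Carboni–Rosolini criterion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the elementary toposes whose exact completion is again a topos. They are exactly the Boolean toposes satisfying Blass's axiom of small violations of choice. In particular, the exact completion of a Grothendieck topos is a topos if and only if the original topos is Boolean. This completes a classification for which Menni and Hofstra obtained partial results. We also show that the Carboni–Rosolini characterisation of locally cartesian closed exact completions is false for categories with weak finite limits, even when the completion is a Heyting category. Both proofs involve a condition, resembling the proof-irrelevance central to Cioffo's biased doctrines, on the arrows that witness entailments.

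## 1. Introduction

Write 𝒞_ex for the exact completion of a category 𝒞 with weak finite limits [CV]. If 𝒞 has finite limits, this is the ex/lex completion. "Topos" means elementary topos, and no natural numbers object is assumed.

### 1.1 Which toposes have a topos as exact completion?

A *generic proof* in a finitely complete category is an arrow θ: Θ → Λ with the following property. For every p: Y → X there is ν: X → Λ such that p and ν\*θ factor through each other. Menni [M1] proved that the exact completion of a topos ℰ is a topos exactly when ℰ has a generic proof. The problem is to say which toposes have one. To my knowledge, the best previous results are these.

* A topos in which all epimorphisms split has a generic proof. A presheaf topos has one exactly when its base is a groupoid [M1].
* Hofstra [H] characterised the locally connected Grothendieck toposes whose exact completion is a Grothendieck topos.
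* Menni [M2] proved that in a cocomplete topos with a generic proof every indecomposable object is an atom. He settled the problem for Grothendieck toposes that are locally connected or have enough points.

These results leave open the case of general Grothendieck toposes, and the case of elementary toposes. In particular, they do not decide whether a generic proof forces Booleanness. We settle all of these questions.

An object of a Boolean topos is *well-ordered* if it carries a linear order in which, internally, every inhabited subset has a least element. A Boolean topos satisfies **SVC** if it has an object T such that every object embeds in T × W for some well-ordered W. This is the injective form of Blass's axiom of *small violations of choice* [B].

An arrow e: V → Y is *determined by* a family of arrows pᵢ: V → Xᵢ if eh = eh′ whenever pᵢh = pᵢh′ for all i. We call an object S a **witness bound** if for every epimorphism p: Y → X there are e: V → Y and s: V → S such that pe is epic and e is determined by (pe, s).

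**Theorem A.** *For a Barr-exact category ℰ, the following are equivalent.*

* (a) *ℰ_ex is a topos.*
* (b) *ℰ is a topos with a generic proof.*
* (c) *ℰ is a topos with a witness bound.*
* (d) *ℰ is a Boolean topos satisfying SVC.*

The equivalence of (a) and (b) is essentially Menni's theorem. The new content is their equivalence with (c) and (d).

**Corollary.**

1. *The exact completion of a locally small cocomplete topos ℰ is a topos if and only if ℰ is a Boolean Grothendieck topos.*
2. *The category of sets of a model of ZF has a generic proof if and only if the model satisfies Blass's axiom.*
3. *For a topos ℰ, the category (ℰ_ex)_ex is a topos if and only if every epimorphism of ℰ splits.*

### 1.2 The Carboni–Rosolini criterion

Carboni and Rosolini [CR] stated two criteria for a category 𝒞 with weak finite limits:

* 𝒞_ex is cartesian closed if and only if 𝒞 has weak simple products.
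* 𝒞_ex is locally cartesian closed if and only if 𝒞 has weak dependent products.

Emmenegger [E1] found that their proof of sufficiency does not go through with weak limits. He confirmed the statements for strict limits and gave a different characterisation in general. In [E2, Corollaries 2.8 and 3.8], the corresponding sufficiency statements assume strict products or strict pullbacks. I know of no earlier counterexample to the original statements.

**Theorem B.** *There is a small category 𝒞 with finite hom-sets and weak finite limits such that:*

1. *every slice of 𝒞 has weak simple products and weak exponentials, so that 𝒞 has weak dependent products;*
2. *every inverse image map between subobject lattices of 𝒞_ex has a right adjoint;*
3. *for some object I, the category 𝒞_ex/I ≃ (𝒞/I)_ex is not cartesian closed.*

Thus 𝒞 refutes the second criterion and 𝒞/I refutes the first. Part 2 shows that assuming universal quantification does not repair either of them.

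### 1.3 Method and credits

There is a parallel with Cioffo's analysis of weak products [C]. An object with a cone that is not jointly monic carries two equalities: its own, and the componentwise one. Predicates that respect the second are *proof-irrelevant*. They do not depend on the chosen weak product, and they are the predicates that survive in the quotient completion. The analogous notion for arrows, being determined by projections, comes from [CR, E1].

An entailment between weak subobjects is witnessed by an arrow. We ask when this witness can itself be taken proof-irrelevant.

* In Theorem A, a generic proof makes every witness irrelevant up to one fixed object. This turns out to be a strong choice principle.
* In Theorem B, irrelevant witnesses fall into finitely many linear families. Irrelevant predicates, specifically graphs of maps into a quotient, do not.

Section 3 also uses Diaconescu's quotient [D], Cantor's diagonal and Zermelo's tower argument [Z]. As recorded in [N], S. Henry showed that a constructive form of SVC is incompatible with the failure of excluded middle. Proposition 3.2 is a statement of the same kind. Its hypothesis follows from a generic proof without any use of classical logic.

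## 2. Preliminaries

Let 𝒞 have weak finite limits, and let Ψ(X) be the poset reflection of 𝒞/X. We use the following published facts.

**(F1)** [CV] The functor Γ: 𝒞 → 𝒞_ex is fully faithful, and its image is a *projective cover*: its objects are projective and cover all objects. Every exact category with projective cover 𝒞 is equivalent to 𝒞_ex. In particular (𝒞/I)_ex ≃ 𝒞_ex/ΓI. Moreover Sub(ΓX) ≅ Ψ(X). If 𝒞 has finite limits, every left exact functor from 𝒞 to an exact category extends to an exact functor on 𝒞_ex.

**(F2)** [CV, HT] For small 𝒞, the category 𝒞_ex is the full subcategory of presheaves on 𝒞 consisting of the quotients of representables by pseudo-equivalence relations of 𝒞. It is closed under finite limits of presheaves.

**(F3)** [M1] If 𝒞 has finite limits, then 𝒞_ex is a topos if and only if 𝒞 has weak dependent products and a generic proof.

**(F4)** [E2, Lemma 2.5] All inverse image maps in 𝒞_ex have right adjoints if and only if all weak pullback maps Ψ(I) → Ψ(X) do.

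The next lemma is the counterpart for arrows of the independence of proof-irrelevant predicates from the weak product [C, §4].

**Lemma 2.1.** *In a topos, e: V → Y is determined by a finite family (pᵢ: V → Xᵢ) if and only if it factors through the image of V → ∏Xᵢ. In a small category, if V is a weak pullback of T → I ← X, then arrows V → Y determined by the projections correspond bijectively to maps of presheaves T ×_I X → Y.*

*Proof.* Being determined by (pᵢ) means coequalising the kernel pair of V → ∏Xᵢ. The coequaliser of that pair is the image. For the second statement, apply this to presheaves, where the condition can be tested on representables. The image of V in T × X is then T ×_I X. ∎

## 3. Proof of Theorem A

### (a) ⇔ (b)

By (F3), (b) implies (a). Conversely, assume (a). By (F1), the identity of ℰ extends to an exact functor L: ℰ_ex → ℰ, which sends a pseudo-equivalence relation R ⇉ X to its coequaliser. Arrows from R ⇉ X to ΓY are the arrows X → Y that coequalise the pair, so L ⊣ Γ.

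Hence ℰ is a reflective subcategory of a topos with left exact reflector, and is therefore a topos [J, A4.3.9]. By (F3) it has a generic proof.

### (b) ⇒ (c)

By Lemma 2.1, an object S is a witness bound exactly when the following holds.

> **(∗)** For every epimorphism p: Y → X there are a subobject D ⊆ X × S and an arrow g: D → Y such that, internally, ∀x ∃s (x,s) ∈ D, and p(g(x,s)) = x for all (x,s) ∈ D.

**Proposition 3.1.** *If θ: Θ → Λ is a generic proof in a topos, then Θ is a witness bound.*

*Proof.* Given an epimorphism p, choose ν as in the definition of a generic proof and put D = X ×_Λ Θ ⊆ X × Θ. Since p factors through D → X, the latter is epic. The factorisation of D → X through p is the required g. ∎

### (c) ⇒ (d)

Fix a witness bound S.

**Proposition 3.2.** *ℰ is Boolean.*

*Proof.* On Y = Ω × PS consider the equivalence relation

(u,k) ∼ (u′,k′) ⇔ u = u′ ∧ (k = k′ ∨ u).

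Let p: Y → X be its quotient, and take D and g from (∗). The quotient is effective, so p identifies exactly the related elements.

We argue in the internal intuitionistic logic. Fix u ∈ Ω. Write [k] for p(u,k), and γ for the second component of g. Since p(g([k],s)) = [k], we have

([k],s) ∈ D ⇒ (γ([k],s) = k ∨ u).  (1)

Define

d = { s ∈ S | ∀k ∈ PS ( ([k],s) ∈ D ⇒ s ∉ γ([k],s) ) }.

There exists s with ([d],s) ∈ D. By (1), either u holds or γ([d],s) = d.

In the second case, suppose that u holds. Then [k] = [d] for every k, so the definition of d gives

s ∈ d ⇔ s ∉ γ([d],s) ⇔ s ∉ d.

This is contradictory, so ¬u holds in the second case. We have proved ∀u (u ∨ ¬u). ∎

From now on we may use classical higher-order logic internally. We include the proof of Zermelo's lemma to make clear that it needs no choice, replacement or infinity.

**Lemma 3.3.** *In a Boolean topos, let F: PY → PY satisfy F(A) ⊆ A for all A, with strict inclusion when A ≠ ∅. Let W be the least subset of PY closed under F and under arbitrary intersections, including the empty intersection Y. Then ⊇ well-orders W.*

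*Proof.* Call C ∈ W *extreme* if F(A) ⊇ C for every A ∈ W with A ⊋ C. For extreme C, we claim that

every A ∈ W satisfies A ⊇ C or A ⊆ F(C).  (2)

The set of A ∈ W satisfying this alternative is closed under intersections. It is closed under F, by inspection of the three cases A ⊋ C, A = C and A ⊆ F(C). Hence it is all of W.

Next we show that every member of W is extreme.

* Let C be extreme and A ⊋ F(C), with A ∈ W. By (2), A ⊇ C. Whether A = C or A ⊋ C, we get F(A) ⊇ F(C). So F(C) is extreme.
* Let C be an intersection of extreme sets Cᵢ, and let A ⊋ C, with A ∈ W. Then A ⊄ Cᵢ for some i. By (2), A ⊋ Cᵢ, so F(A) ⊇ Cᵢ ⊇ C. So C is extreme.

Thus (2) holds for all C ∈ W, and W is a chain.

Finally, let 𝒩 ⊆ W be inhabited. Let C be the intersection of all members of W that contain ⋃𝒩. Suppose C ∉ 𝒩. Then every N ∈ 𝒩 satisfies N ⊊ C, so C ≠ ∅, and (2) gives N ⊆ F(C). Therefore C ⊆ F(C), a contradiction. So C is the ⊇-least member of 𝒩. ∎

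**Proposition 3.4.** *Every object Y embeds in PS × W for some well-ordered W.*

*Proof.* Let P⁺Y be the object of inhabited subsets of Y. Apply (∗) to the projection {(A,y) | y ∈ A} → P⁺Y. This gives D ⊆ P⁺Y × S and elements g(A,s) ∈ A for (A,s) ∈ D. For inhabited A, the set

c(A) = { g(A,s) | (A,s) ∈ D }

is an inhabited subset of A. Put F(A) = A ∖ c(A) and F(∅) = ∅, and take W from Lemma 3.3.

For y ∈ Y, let A_y be the intersection of all members of W containing y. Then y ∈ A_y ∈ W. Since F(A_y) is a strictly smaller member of W, it does not contain y. So y ∈ c(A_y), and the set

B_y = { s | (A_y,s) ∈ D ∧ g(A_y,s) = y }

is inhabited. The map y ↦ (B_y, A_y) is injective, because y = g(A_y,s) for any s ∈ B_y. ∎

### (d) ⇒ (b)

Let T be as in SVC. We show that the projection

θ: { (B,a) ∈ PT × T | a ∈ B } → PT

is a generic proof. Given p: Y → X, choose a monomorphism (t,w): Y → T × W with W well-ordered. Put

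ν(x) = { t(y) | p(y) = x }.

The domain of ν\*θ is D = {(x,a) | a ∈ ν(x)}. The map y ↦ (p(y), t(y)) is an arrow Y → D over X.

Conversely, let (x,a) ∈ D. The set {y | p(y) = x ∧ t(y) = a} is inhabited, and w is injective on it. So it has a unique element with least w-value. This description defines an arrow D → Y over X. Theorem A is proved. ∎

## 4. Proof of the Corollary

**Part 1.** We use the axiom of choice in the ambient set theory.

Let ℰ be a Boolean Grothendieck topos with generating set 𝒢. We show that S = ∐_{G∈𝒢} G is a witness bound. Let p: Y → X be epic. By Zorn's lemma there is a maximal set of arrows eᵢ: Gᵢ → Y, with Gᵢ ∈ 𝒢, such that the images of the peᵢ are nonzero and pairwise disjoint.

Let X′ be the complement of the union of these images. If X′ ≠ 0, then p⁻¹X′ ≠ 0 receives an arrow from a nonzero generator, contradicting maximality. So the images cover X.

Put V = ∐Gᵢ and e = (eᵢ). Let s: V → S restrict to the coproduct injection on each Gᵢ. Then pe is epic. The arrow (pe,s) is monic on each summand, and distinct summands have disjoint images. So it is monic, and it determines e. Theorem A now applies.

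Conversely, let ℰ be a locally small cocomplete topos satisfying (d). A well-ordered object W is the union of its subterminal subobjects. Indeed, let W′ be the complement of that union. The object of least elements of W′ is a subterminal subobject of W′, so it is 0. It has the same support as W′, so W′ = 0.

It follows that each Y ⊆ T × W is a union of objects Y ∩ (T × U) with U subterminal, and each of these embeds in T. So the subobjects of T form a separating set, and ℰ is a Grothendieck topos [J, C2.2.8].

**Part 2.** Blass's axiom says that there is a set S such that every nonempty set is a surjective image of S × α for some ordinal α. It is well known to be equivalent to the injective form. An injection Y → T × α, with Y nonempty, gives a surjection in the opposite direction. A surjection q: S × α → Y gives the injection

y ↦ ({s | q(s,β_y) = y}, β_y) ∈ PS × α,

where β_y is the least β with y ∈ q(S × {β}). Now apply Theorem A.

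**Part 3.** If all epimorphisms split, then ℰ is a projective cover of itself, so ℰ_ex ≃ ℰ and the completion can be iterated.

Conversely, if (ℰ_ex)_ex is a topos, then ℰ_ex is Boolean by Theorem A. So each Ψ(X) is a Boolean algebra. Let p: Y → X be epic, and let q: Z → X represent its complement in Ψ(X). Then Y ×_X Z = 0. This object covers Z, so Z = 0. Hence p is the top element of Ψ(X), which means that p splits. ∎

## 5. Proof of Theorem B

### 5.1 Definitions

We recall the notions of [CR]; see also [E1, E2]. Consider a span z: Y → Z, y: Y → X in a category with weak finite limits. A *candidate* consists of

* an arrow τ: T → Z,
* a weak product p₁: V → T, p₂: V → X, and
* an arrow e: V → Y, determined by (p₁,p₂), with ze = τp₁ and ye = p₂.

A *weak simple product* is a candidate through which every candidate factors, by arrows T′ → T and V′ → V commuting with all the data. A *weak exponential* is defined in the same way, with Z, z, y and τ omitted. A *weak dependent product* of Y → X → I is a weak simple product in the slice over I, with Z the terminal object of that slice.

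### 5.2 An abelian category whose projectives are injective

Regard ℚ_{≥0} as an ordered category. Let ℬ be the category of functors M from ℚ_{≥0} to finite-dimensional 𝔽₂-vector spaces that admit rational *breakpoints* 0 = c₀ < … < cₙ in the following sense:

* M(x) → M(x′) is invertible whenever cᵢ ≤ x ≤ x′ < cᵢ₊₁;
* M(x) = 0 for x ≥ cₙ.

Any two objects have a common list of breakpoints, and a morphism is determined by its components at those points. So ℬ is an essentially small abelian category with finite hom-sets. Kernels and cokernels are computed pointwise.

Write [a,b) for the object that is 𝔽₂ on this interval, with identity transition maps there, and is 0 elsewhere.

Define a strictly increasing function with a jump at 0:

r(0) = 1,  r(x) = x + 2 for x > 0.

Let 𝒜 ⊆ ℬ be the full subcategory of those M for which M(x) → M(r(x)) is zero for every x. It is closed under subobjects, quotients and finite sums, so it is abelian. It contains the objects P_x = [x, r(x)). Let 𝒦 be a skeleton of the full subcategory of finite direct sums of the P_x, including 0.

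**Lemma 5.1.**

1. *Every object of ℬ embeds in an injective object of ℬ.*
2. *Every object of 𝒜 is a quotient of an object of 𝒦.*
3. *Objects of 𝒦 are both projective and injective in 𝒜.*

*Proof.* The space Hom(M,[0,b)) is dual to colim_{x<b} M(x). This is exact in M, so [0,b) is injective in ℬ. A nonzero element of M(cᵢ) first vanishes at some breakpoint cⱼ, and is then detected by a map M → [0,cⱼ). Finitely many such maps give a monomorphism. This proves 1.

For M ∈ 𝒜 we have Hom(P_x,M) ≅ M(x). So P_x is projective in 𝒜. Since M is generated by its values at the breakpoints, 2 follows.

Finally, let f: M → [0,r(x)) with M ∈ 𝒜, and let x′ < x. Then r(x′) < r(x). So the transition from x′ to r(x′) is zero in M and invertible in [0,r(x)). Thus f vanishes at x′, and f factors through the subobject P_x. Therefore Hom(–,P_x) = Hom(–,[0,r(x))) on 𝒜, and this functor is exact. ∎

### 5.3 The category 𝒞

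For M ∈ 𝒜, let h(M) be the presheaf of *sets* Hom(–,M) on 𝒦. The functor h preserves finite limits and sends epimorphisms to pointwise surjections. We identify T ∈ 𝒦 with h(T). Note that h(0) is terminal and that direct sums become products.

Let **𝒞 be the category of finite coproducts of representable presheaves on 𝒦**. Its hom-sets are finite. An arrow from T ∈ 𝒦 to an object of 𝒞 lands in a unique component.

Limits of presheaves are computed pointwise, so the limit of a finite diagram in 𝒞 is a finite coproduct of presheaves h(N) with N ∈ 𝒜. Covering each N by an object of 𝒦 gives a weak limit in 𝒞.

The presheaves on 𝒞 described in (F2) send finite coproducts to products. Presheaves with this property are equivalent, by restriction, to presheaves on 𝒦. So we may regard 𝒞_ex as a full subcategory of presheaves on 𝒦, closed under finite limits. Each of its objects is a pointwise quotient of an object of 𝒞.

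It contains every h(M). Indeed, if M is the cokernel of d: Q′ → Q in 𝒦, then h(M) is the quotient of the pseudo-equivalence relation (1,0), (1,d): Q ⊕ Q′ ⇉ Q.

The next lemma says that proof-irrelevant witnesses in 𝒞 are linear in the two projections.

**Lemma 5.2.** *Let T, X ∈ 𝒦, let N ⊆ T ⊕ X be a subobject in 𝒜, and let Y ∈ 𝒞. Every map of presheaves σ: h(N) → Y lands in one component Y_k and has the form σ(u,v) = su + tv, for some s: T → Y_k and t: X → Y_k in 𝒦.*

*Proof.* Choose an epimorphism π: V → N with V ∈ 𝒦. The arrow e = σ(π) lands in some component Y_k. Every element of h(N) factors through π, so e determines σ.

Let m: V′ → V be an arrow of 𝒦 with image ker π. Since πm = π∘0, naturality gives em = e∘0 = 0. So e factors through a morphism N → Y_k of 𝒜. As Y_k is injective, this morphism extends to (s,t): T ⊕ X → Y_k. ∎

### 5.4 Part 1: weak simple products in every slice

Let ζ: Z → I and ξ: X → I be objects of 𝒞/I, and let z: Y → Z, y: Y → X be a span over I. By Lemma 2.1, we may describe candidates as pairs

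τ: T → Z,  σ: T ×_I X → Y,  with zσ = τπ₁ and yσ = π₂.

A factorisation of (τ′,σ′) through (τ,σ) is then an arrow f: T′ → T with τf = τ′ and σ∘(f ×_I 1) = σ′. The required arrow between the weak pullbacks exists by their weak universal property.

Candidates restrict to the components of T and can be combined by coproducts. So it suffices to find finitely many candidates with T ∈ 𝒦 such that every candidate with T ∈ 𝒦 factors through one of them.

Let (τ,σ) be a candidate with T ∈ 𝒦. Then τ lands in a component Z₀, which ζ maps to a component I₀. Let ξⱼ: Xⱼ → I₀ be the components of X over I₀. Then T ×_I X = ∐ⱼ h(Nⱼ), where

Nⱼ = ker( (ζτ, −ξⱼ): T ⊕ Xⱼ → I₀ ).

By Lemma 5.2, on h(Nⱼ) we have σ(u,v) = sⱼu + tⱼv, with values in a component Y_{k(j)} lying over both Z₀ and Xⱼ.

Put Gⱼ = Z₀ ⊕ Xⱼ. Let aⱼ: Z₀ → Gⱼ and bⱼ: Xⱼ → Gⱼ be the inclusions, and let gⱼ = (z,y): Y_{k(j)} → Gⱼ. The candidate equations say exactly that

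(gⱼsⱼ − aⱼτ, gⱼtⱼ − bⱼ): T ⊕ Xⱼ → Gⱼ

vanishes on Nⱼ for each j. Now (T ⊕ Xⱼ)/Nⱼ embeds in I₀, and Gⱼ is injective. So this holds if and only if the displayed morphism equals wⱼ∘(ζτ, −ξⱼ) for some wⱼ: I₀ → Gⱼ. That is,

gⱼtⱼ + wⱼξⱼ = bⱼ,  (3)

gⱼsⱼ = (aⱼ + wⱼζ)τ.  (4)

Call a choice of Z₀ and of (k(j), tⱼ, wⱼ)ⱼ satisfying (3) a *type*. A type does not involve T. Since hom-sets are finite, there are finitely many types.

Fix a type. Every solution (τ,(sⱼ)) of (4) defines a candidate by the formula σ(u,v) = sⱼu + tⱼv. The solutions with domain T are the morphisms from T to the kernel H of the morphism

Z₀ ⊕ ⨁ⱼ Y_{k(j)} → ⨁ⱼ Gⱼ

given by the differences of the two sides of (4). Choose an epimorphism T₀ → H with T₀ ∈ 𝒦. It defines a candidate. By projectivity, every candidate of this type with T ∈ 𝒦 factors through it.

The coproduct of these candidates over all types is a weak simple product.

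For weak exponentials in 𝒞/I, take Z = I and omit y. The same proof applies with Gⱼ = Z₀, gⱼ = z, aⱼ = 1 and bⱼ = 0, where Y_{k(j)} is now only required to lie over Z₀. ∎

### 5.5 Part 2: universal quantification

Let ξ: X → I and β: R → X be arrows of 𝒞. Call τ: T → I *admissible* if its weak pullback along ξ factors through β. By (F4), we need a largest admissible element of Ψ(I). As before, it suffices to find finitely many admissible arrows such that every admissible arrow with domain in 𝒦 factors through one of them.

For each component β_k: R_k → Xⱼ of β, Lemma 5.1 provides a morphism γ_k: Xⱼ → Q_k with kernel im β_k and with Q_k injective in ℬ.

Let T ∈ 𝒦, let τ land in the component I₀, and let ξⱼ: Xⱼ → I₀ be the components of X over I₀. The j-th component of the weak pullback has image ξⱼ⁻¹(im τ) in Xⱼ. By projectivity, τ is admissible if and only if for each j there is a component R_{k(j)} over Xⱼ with

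ξⱼ⁻¹(im τ) ⊆ im β_{k(j)}.

This inclusion holds if and only if there is wⱼ: I₀ → Q_{k(j)} such that

wⱼξⱼ = γ_{k(j)} and wⱼτ = 0.

The "if" direction is immediate. For the converse, γ_{k(j)} factors through Xⱼ/ξⱼ⁻¹(im τ). This object embeds in I₀/im τ, and we extend by injectivity.

There are finitely many choices of I₀ and (k(j),wⱼ)ⱼ with wⱼξⱼ = γ_{k(j)}. For each choice, ⋂ⱼ ker wⱼ is a subobject of I₀, so it lies in 𝒜. Cover it by an object of 𝒦. The resulting arrows to I are admissible, and every admissible arrow with domain in 𝒦 factors through one of them. ∎

### 5.6 Part 3: a missing exponential

Put I = P₀ = [0,1) and M = [1,2) ∈ 𝒜. Suppose that 𝒞_ex/I has an exponential H → I with base I × h(M) → I and exponent h(0) → I.

For τ: T → I in 𝒦 we have T ×_I h(0) = h(ker τ). So arrows T → H over I correspond, naturally in τ, to maps h(ker τ) → h(M).

Cover H by an object of 𝒞. This gives finitely many pairs

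τᵢ: Tᵢ → I,  φᵢ: h(ker τᵢ) → h(M),

with Tᵢ ∈ 𝒦, such that every pair of this form is the restriction of one of them along an arrow over I.

For rational x with 0 < x < 1, let λ_x: P_x = [x, x+2) → [0,1) be the nonzero morphism. Its kernel is [1, x+2). Let ψ_x: [1, x+2) → [1,2) be the quotient map.

By finiteness, one index i serves for arbitrarily small x > 0. For each such x there is f_x: P_x → Tᵢ with

τᵢf_x = λ_x,  h(ψ_x) = φᵢ ∘ h(f_x|ker λ_x).

The morphism λ_x is nonzero at the point x. So τᵢ is nonzero at arbitrarily small positive points. Since Tᵢ(0) → Tᵢ(x) is invertible for small x, the morphism τᵢ is nonzero at 0. As Hom(P₀,Tᵢ) ≅ Tᵢ(0), it has a section. Hence there is a retraction ρ: Tᵢ → ker τᵢ.

Fix one of these x. Then φᵢ ∘ h(ρf_x): h(P_x) → h(M) extends h(ψ_x). By the Yoneda lemma, this extension is induced by an element of

Hom(P_x,M) ≅ M(x) = 0.

So h(ψ_x) is the zero map. But its component at P₁ is the component of ψ_x at the point 1, which is the identity of 𝔽₂. This contradiction shows that 𝒞_ex/I is not cartesian closed, and completes the proof of Theorem B. ∎
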